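\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title[The exact range of H\"older continuity]{H\"older continuity for doubly nonlinear anisotropic parabolic equations: the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

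\begin{abstract}
We identify the exponents $p_i>1$, $m_i>0$ for which bounded, non-negative weak solutions are locally H\"older continuous, in a class of equations modelled on
\[u_t-\sum_{i=1}^N\big(u^{(m_i-1)(p_i-1)}|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}=0 .\]
The class consists of the monotone operators with continuous coefficients that share the growth and the reflection symmetries of this model. Outside a set of exponents of codimension two, we give a necessary and sufficient condition in terms of three explicit numbers. Sufficiency rests on a directional expansion of positivity and a reduction of dimension. Necessity is proved by explicit discontinuous solutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent In an anisotropic medium the law of diffusion may change from one coordinate direction to the next. The two basic models, the anisotropic porous medium equation and the anisotropic $p$-Laplace equation, are both contained in
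\begin{equation}\label{proto}
u_t-\sum_{i=1}^N\big(u^{(m_i-1)(p_i-1)}|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}=0,\qquad p_i>1,\quad m_i>0 .
\end{equation}
Throughout the paper
\[q_i:=p_i-1,\qquad \lambda_i:=m_iq_i,\qquad m:=\min_i m_i .\]
No single intrinsic geometry fits \eqref{proto}, and the continuity of its bounded solutions has been understood only in special cases. Gradient bounds for stationary equations that do not depend on $u$ are proved in \cite{BB,BK}. The case $p_i\equiv2$ is studied in \cite{H}, and a range of slow diffusion with $m_i\equiv1$ in \cite{CMV}. For elliptic equations with rough coefficients there are results under a special structure \cite{LS}, or for very close exponents \cite{DGV}.

Our starting point is the work of Ciani, Henriques, Savchenko and Skrypnik \cite{CHSS}. They allow measurable coefficients and prove expansion of positivity when the $\lambda_i$ differ by less than a small, non-explicit constant. They reduce the oscillation when the $p_i$ are close as well, and they leave open for which exponents H\"older continuity holds. Even for the anisotropic Trudinger equation, that is \eqref{proto} with $\lambda_i\equiv1$, continuity is stated as unknown in \cite{CGS}. In the isotropic case the question was answered recently: see \cite{CHSSY} and, for the endpoints and the counterexamples, \cite{CHKL}.

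We answer it for the equations
\begin{equation}\label{eq}
u_t-\dv a(z,u,Du)=0,\qquad z=(t,x)\in\Omega_T:=(0,T)\times\Omega,
\end{equation}
with the following structure. Put
\[\E(s,\xi):=\sum_{i=1}^N s^{\lambda_i-q_i}|\xi_i|^{p_i},\qquad \E_i(s,\xi):=s^{\frac{\lambda_i-q_i}{p_i}}\,\E(s,\xi)^{\frac1{p_i'}},\]
and let $\mathcal R_i$ be the reflection that changes the sign of the $i$-th coordinate. The field $a(z,s,\xi)$ is continuous in $(s,\xi)$ and locally Lipschitz in $s$. For $0<s\leqslant M$ it satisfies
\begin{gather}
a\cdot\xi\geqslant K^{-1}\E(s,\xi),\qquad |a_i|\leqslant K\E_i(s,\xi),\label{A1}\\
\big(a(z,s,\xi)-a(z,s,\xi')\big)\cdot(\xi-\xi')\geqslant0,\qquad a(z,s,\mathcal R_i\xi)=\mathcal R_i\,a(z,s,\xi),\label{A2}\\
|s\,\partial_sa_i|\leqslant K\E_i(s,\xi),\qquad |a_i(z,s,\xi)-a_i(z',s,\xi)|\leqslant\varpi(|z-z'|)\,\E_i(s,\xi),\label{A3}
\end{gather}
where $\varpi$ is a modulus of continuity. Condition \eqref{A1} is the structure condition of \cite{CHSS}; conditions \eqref{A2}--\eqref{A3} are additional. All of them hold for \eqref{proto}, also if its fluxes are multiplied by uniformly continuous coefficients bounded between positive constants.

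\begin{definition}\label{def}
A measurable function $0\leqslant u\leqslant M$ is a bounded weak solution to \eqref{eq} if
\[\big(u^{(\lambda_i+m)/p_i}\big)_{x_i}\in L^{p_i}_{loc}(\Omega_T),\qquad i=1,\dots,N,\]
and \eqref{eq} holds in the sense of distributions, with $a(z,u,Du):=0$ on $[u=0]$.
\end{definition}

\noindent The integrability requirement says that $u^{m-1}\E(u,Du)$ is locally integrable on $[u>0]$, and it gives $a_i\in L^{p_i'}_{loc}$. Bounded solutions in the sense of \cite{CHSS} satisfy it.

\subsection{The Result}
Near the level $u=0$ the speed of diffusion in the direction $x_i$ is governed by $\lambda_i$. Near a positive extremum it is governed by $q_i$. Continuity turns out to depend on how much these two rankings of the directions disagree. For $\alpha,\beta>0$ set
\[S^-(\alpha,\beta):=\sum_{i:\ q_i\geqslant\beta}\frac1{p_i}\Big(1-\frac{\lambda_i}{\alpha}\Big)_+,\qquad
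S^+(\alpha,\beta):=\sum_{i:\ \lambda_i\geqslant\alpha}\frac1{p_i}\Big(1-\frac{q_i}{\beta}\Big)_+,\]
and define
\[\varkappa:=\max_{\alpha,\beta>0}\min\{S^-(\alpha,\beta),S^+(\alpha,\beta)\},\qquad
\tau^-:=\sum_{i:\ p_i>2}\frac{(1-\lambda_i)_+}{p_i},\qquad
\tau^+:=\sum_{i:\ \lambda_i>1}\frac{(2-p_i)_+}{p_i}.\]
The maximum is attained with $\alpha$ among the $\lambda_i$ and $\beta$ among the $q_i$. We call the exponents \emph{exceptional} if $\tau^-=1$ and some $\lambda_i$ equals $1$, or if $\tau^+=1$ and some $p_i$ equals $2$.

\begin{theorem}\label{th1}
Suppose that the exponents are not exceptional and that
\begin{equation}\label{cond}
\varkappa<1,\qquad\tau^-\leqslant1,\qquad\tau^+\leqslant1 .
\end{equation}
Then every bounded weak solution to \eqref{eq}--\eqref{A3} is locally H\"older continuous. The H\"older exponent depends only on $N,p_i,m_i,K$. The H\"older norm on a compact set depends also on $M$, $\varpi$ and the distance to $\partial\Omega_T$. If $a$ does not depend on $z$, every bounded weak solution in $\R^{N+1}$ is constant.
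\end{theorem}

\begin{theorem}\label{th2}
Suppose that \eqref{cond} fails. Then there are a field $a(s,\xi)$, independent of $z$ and satisfying \eqref{A1}--\eqref{A3} with $M=1$, and a weak solution $0\leqslant u\leqslant1$ in $\R^{N+1}$ whose essential oscillation is $1$ in every neighbourhood of the origin. If $\varkappa\geqslant1$, then $u$ can be taken independent of $t$.
\end{theorem}

\noindent Here are some consequences.
\begin{itemize}
\item In the doubly degenerate range ($p_i\geqslant2$, $\lambda_i\geqslant1$) and in the doubly singular range ($p_i\leqslant2$, $\lambda_i\leqslant1$) we have $\tau^\pm=0$. There, H\"older continuity holds in the class \emph{if and only if} $\varkappa<1$.
\item The sums $S^\pm$ involve disjoint sets of indices, and each term is less than $1$. Hence $\varkappa<1$ whenever $N\leqslant3$.
\item We have $\varkappa<1$ if $\sum_ip_i^{-1}(1-\lambda_i/\max_k\lambda_k)<1$, however far apart the $p_i$ are. The same is true with $q$ in place of $\lambda$, however far apart the $\lambda_i$ are.
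\item If $\lambda_i\equiv1$, then $\varkappa=\tau^\pm=0$. This answers the question of \cite{CGS} for bounded solutions.
\item For isotropic exponents $\varkappa=0$, and \eqref{cond} is the range found in \cite{CHKL}, where measurable coefficients and signed solutions are allowed. The obstruction $\varkappa\geqslant1$ has no isotropic counterpart.
\end{itemize}

The results have the following limits. We do not treat arbitrary measurable coefficients, although the proof of Theorem \ref{th1} only needs $\varpi(0+)$ to be small. The constants come from compactness and are not explicit. Exceptional exponents satisfying \eqref{cond} remain undecided. Finally, Theorem \ref{th2} concerns the class: we do not claim that \eqref{proto} itself has discontinuous solutions whenever \eqref{cond} fails. It does have them for some exponents, as Section \ref{sec:ex} shows.

\subsection{The Method}
If the oscillation does not decay, a blow-up gives an entire limit that attains both its infimum and its supremum at the origin. We show that each of the two extremal sets is invariant along certain \emph{free} directions, which differ for the two sets. Condition \eqref{cond} says that there is always a common free direction. Passing to a minimal set for the translations, in the sense of topological dynamics \cite{Fu}, we discard that direction and repeat. In the end both extremal sets fill the whole space, which is absurd.

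The sharp list of free directions is out of reach of explicit barriers. We use instead a true solution of the frozen equation, which is monotone in each variable by Aleksandrov's reflection, as in \cite{FVV}. We compare with it by an entropy argument in the spirit of \cite{Ca}, and we bound it from below by the test function method of \cite{MP}. At the endpoints $\tau^\pm=1$ we use retention of mass, the mechanism identified in \cite{CHKL}. The counterexamples have level sets modelled on confocal quadrics; in the isotropic case, self-similar examples were built in \cite{CHKL}.

\section{Notation, functional setting and auxiliary results}

\subsection{Notation}
We write $z=(z_0,\dots,z_N)=(t,x)$, with basis $\ee_0,\dots,\ee_N$. Time is the direction $0$, and by convention $p_0=q_0=\lambda_0=1$. The largest and smallest of $p_1,\dots,p_N$ are $p_+$ and $p_-$. We set
\[Q_r(y):=\{z:|z_i-y_i|^{p_i}<r,\ i=0,\dots,N\},\qquad Q_r:=Q_r(0),\qquad v_*(y):=\lim_{r\to0}\essinf_{Q_r(y)}v .\]
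The \emph{data} are $N,p_i,m_i,K$. Constants $\gamma$ depend only on the data unless stated otherwise.

\subsection{Normalized solutions}
Let $0\leqslant\mu<\nu\leqslant M$ and $\omega:=\nu-\mu$. Suppose that $\mu\leqslant u\leqslant\nu$ in
\[\mathcal Q(y,r;\mu,\nu):=\{|t-y_0|<r,\ \ |x_i-y_i|^{p_i}<r\,\nu^{\lambda_i-q_i}\omega^{q_i-1},\ i=1,\dots,N\}.\]
Given $R>0$, map this cylinder onto $Q_R$ by a translation and a diagonal dilation, and put
\[w:=\frac{u-\mu}{\omega},\qquad\theta:=\frac\mu\nu,\qquad\rho(s):=\theta+(1-\theta)s .\]
Then $0\leqslant w\leqslant1$ solves $w_t=\dv b(z,w,Dw)$. The field $b$ satisfies \eqref{A1}--\eqref{A3} with the same $K$, with $\E(\rho(s),\xi)$ and $\E_i(\rho(s),\xi)$ on the right-hand sides, and with $\varpi$ replaced by the constant $\eta=\varpi(\operatorname{diam}\mathcal Q)$. We call any such $w$ a \emph{$(\theta,\eta)$-solution}. This notion is invariant under translations and under the dilations $z_i\mapsto r^{1/p_i}z_i$. To treat the two extrema together we write
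\[w^{(-)}:=w,\qquad w^{(+)}:=1-w,\qquad Z^\pm(w):=\{z:(w^{(\pm)})_*(z)=0\}.\]

We use the standard chain rule (\cite[Lemma 1.5]{AL}, \cite[Lemma 4]{Ca}): if $g$ is Lipschitz and constant near $0$, and $G'=g$, then in distributions
\begin{equation}\label{chain}
G(w)_t=\dv\big(g(w)\,b\big)-g'(w)\,b\cdot Dw .
\end{equation}
It applies because $b_i\in L^{p_i'}_{loc}$ and $(g(w))_{x_i}\in L^{p_i}_{loc}$.

\subsection{Auxiliary results}
The first two lemmas are variants of \cite[Section 2]{CHSS}. Their constants do not depend on $\theta$ or $\eta$.

\begin{lemma}\label{lemE}
Let $w$ be a $(\theta,\eta)$-solution in an open set $U$. Put $\E=\E(\rho(w),Dw)$, $\Gamma(s)=\int_0^s\rho^{m-1}$ and $B_\pm=|\int_k^w(\Gamma(s)-\Gamma(k))_\pm\,ds|$, where $k\in[0,1]$. For $\zeta\in C_c^\infty(U;[0,1])$,
\begin{multline}\label{energy}
\esssup_t\int B_\pm\zeta^{p_+}dx+\iint_{[\pm(w-k)>0]}\rho(w)^{m-1}\E\,\zeta^{p_+}\\
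\leqslant\gamma\iint B_\pm|\zeta_t|+\gamma\sum_{i=1}^N\iint\rho(w)^{(m_i-m)q_i}\big(\Gamma(w)-\Gamma(k)\big)_\pm^{p_i}|\zeta_{x_i}|^{p_i}.
\end{multline}
Let $\mathcal K\subset U$ be compact, $0<\epsilon\leqslant1/4$ and $\alpha_0:=\min_i\{1,\lambda_i,q_i\}$. Then
\begin{equation}\label{sink}
\iint_{\mathcal K\cap[w>\epsilon]}\E\leqslant C_\epsilon,\qquad
\iint_{\mathcal K\cap[\epsilon<w^{(\pm)}<2\epsilon]}\E\leqslant C\epsilon^{1+\alpha_0},
\end{equation}
where $C$ depends on the data, $\mathcal K$ and $\operatorname{dist}(\mathcal K,\partial U)$, and $C_\epsilon$ also on $\epsilon$.
\end{lemma}

\begin{proof}
Take $g(s)=\pm(\Gamma(\max\{s,\delta\})-\Gamma(k))_\pm$ in \eqref{chain}, test with $\zeta^{p_+}$, use Young's inequality and let $\delta\to0$. This gives \eqref{energy}, because $\rho^{\lambda_i-q_i}(\Gamma')^{-q_i}=\rho^{(m_i-m)q_i}$.

Since $s\leqslant\rho(s)\leqslant1$, we have $\Gamma\leqslant\gamma$. The choices $k=1$ and $k=1-2\epsilon$ give the first bound in \eqref{sink} and the second one for $w^{(+)}$. For $w^{(-)}$ take $k=2\epsilon$ and put $\bar\rho=\rho(2\epsilon)\in[2\epsilon,1]$. On $[0,2\epsilon]$ we have $\bar\rho s/(2\epsilon)\leqslant\rho(s)\leqslant\bar\rho$, so $\Gamma(2\epsilon)\leqslant\gamma\epsilon\bar\rho^{\,m-1}$. Dividing \eqref{energy} by $\bar\rho^{\,m-1}$, we bound the integral by $C\epsilon^2+C\sum_i\bar\rho^{\,\lambda_i-q_i}\epsilon^{p_i}\leqslant C\epsilon^{1+\alpha_0}$.
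\end{proof}

\begin{lemma}\label{lemDG}
For every $\delta\in(0,1)$ there is $\nu_0>0$, depending only on the data and $\delta$, with the following property. If $w$ is a $(\theta,\eta)$-solution in $Q_r(y)$, $v=w^{(\pm)}$ and $k\in[0,1]$, then
\begin{equation}\label{DG}
\iint_{Q_r(y)}(k-v)_+<\nu_0|Q_r|\quad\Longrightarrow\quad v\geqslant k-\delta\ \text{ a.e. in }Q_{r/2}(y).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $Q_r(y)=Q_1$ and $k>\delta$. Here $\gamma$ depends also on $\delta$. Put
\[k_n=k-\tfrac34\delta+2^{-n-2}\delta,\qquad r_n=\tfrac12+2^{-n-1},\qquad A_n=Q_{r_n}\cap[v<k_n],\]
and $g_n=\min\{(k_n-v)_+,k_n-k_{n+1}\}$. Let $\zeta_n$ be a cutoff between $Q_{r_{n+1}}$ and $Q_{r_n}$, and let $f_n=g_n^2\zeta_n^{p_+}$. Where $k_{n+1}<v<k_n$ we have $\delta/4\leqslant\rho(w)\leqslant1$. Hence \eqref{energy} and $|\xi_i|\leqslant1+|\xi_i|^{p_i}$ give
\[\esssup_t\int f_n\,dx+\iint|Df_n|\leqslant\gamma2^{np_+}|A_n| .\]
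By the H\"older and Sobolev inequalities, $\iint f_n^{1+1/N}\leqslant\gamma(\esssup_t\int f_n)^{1/N}\iint|Df_n|$. Therefore $|A_{n+1}|\leqslant\gamma^{n+1}|A_n|^{1+1/N}$. Since $|A_0|\leqslant2\nu_0|Q_1|/\delta$, we get $|A_n|\to0$ for small $\nu_0$.
\end{proof}

Fix $\theta\in[0,1]$. Call $(w_n)$ an \emph{approximating sequence} if $w_n$ is a $(\theta_n,\eta_n)$-solution in $Q_{R_n}$, with $\theta_n\to\theta$, $\eta_n\to0$ and $R_n\to\infty$. Let $\F_\theta$ be the set of $L^1_{loc}(\R^{N+1})$ limits of approximating sequences. The use of \eqref{DG} to control semicontinuous envelopes in the next lemma follows \cite{Li}.

\begin{lemma}\label{lemF}
\begin{enumerate}
\item Every approximating sequence has a convergent subsequence. The set $\F_\theta$ is compact in $L^1_{loc}$ and invariant under translations.
\item Let $w_n\to w$, where $(w_n)$ is an approximating sequence or a sequence in $\F_\theta$. If $z_n\to z$ and $(w_n^{(\pm)})_*(z_n)\to0$, then $z\in Z^\pm(w)$.
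\item For $w\in\F_\theta$, the set $Z^-(w)\cap Z^+(w)$ has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be smooth and constant near $0$. By \eqref{chain} and \eqref{sink}, locally $h(w_n)$ is bounded in $L^1_tW^{1,1}_x$ and $h(w_n)_t$ is bounded in $L^1_tW^{-1,1}_x$. So $h(w_n)$ is precompact in $L^1_{loc}$ by the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}. As $h$ can be uniformly close to the identity, $w_n$ is precompact too. The remaining assertions follow by a diagonal argument and from the definition.

(2) The implication \eqref{DG} passes to $L^1_{loc}$ limits, so it holds in $\F_\theta$. If $z\notin Z^\pm(w)$, then $w^{(\pm)}\geqslant k>0$ in some $Q_r(z)$. By \eqref{DG}, $w_n^{(\pm)}\geqslant k/2$ in $Q_{r/2}(z)$ for large $n$, a contradiction.

(3) The sets $Q_r(z)$ are the balls of a doubling quasi-metric, so almost every $z$ is a Lebesgue point for them. At such a point \eqref{DG} gives $(w^{(\pm)})_*(z)\geqslant w^{(\pm)}(z)$, and $w^{(-)}(z)+w^{(+)}(z)=1$.
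\end{proof}

\section{Expansion of Positivity}

\noindent Let $\ell=(\ell_0,\dots,\ell_N)$ be one of the vectors $\lambda$, $q$, so that $\ell_0=1$. Let $J\subset\{0,\dots,N\}$. We say that $j\in J$ is \emph{$\ell$-free in $J$} if one of the following holds:
\begin{align}
&\sum_{i\in J\setminus\{0\}}\frac1{p_i}\Big(1-\frac{\ell_i}{\ell_j}\Big)_+<1,\qquad\text{and}\quad\ell_j\leqslant1\ \text{ if }0\in J;\tag{F1}\label{F1}\\
&j=0,\qquad\sum_{i\in J\setminus\{0\}}\frac{(1-\ell_i)_+}{p_i}=1,\qquad\text{and}\quad\ell_i\neq1\ \text{ for }i\in J\setminus\{0\}.\tag{F2}\label{F2}
\end{align}
Positivity on a tube spreads to any distance along a free direction.

\begin{theorem}\label{thEP}
Let $w\in\F_\theta$ and $v=w^{(\pm)}$. Put $\ell=\lambda$ if $\theta=0$ and $v=w^{(-)}$, and $\ell=q$ otherwise. Let $j$ be $\ell$-free in $J$, and suppose that for some $k,r>0$
\[v\geqslant2k\quad\text{a.e. in}\quad\mathcal T:=\{z:|z_i|<3r\text{ for }i\in J\}.\]
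Then $v_*(d\ee_j)>0$ for all $d>0$ and, if $j\neq0$, for all $d<0$.
\end{theorem}

\noindent We may assume $k\leqslant1/4$ and $d\geqslant3r$; the barrier below is even in $x$, so negative $d$ is treated in the same way. We construct the barrier (Lemma \ref{lemB}), show that it lies below $v$ (Lemma \ref{lemC}), and show that it reaches the distance $d$ (Lemma \ref{lemL}). In this section $\gamma$ may depend also on $\theta,k,r,d$.

\subsection{The barrier}
Let $w_n\to w$ be an approximating sequence and $v_n=w_n^{(\pm)}$. Then $(v_n)_t=\dv B^n(z,v_n,Dv_n)$, where $B^n$ is $b^n(z,s,\xi)$ or $-b^n(z,1-s,-\xi)$. Fix $\epsilon\in(0,k/2)$ and freeze the field: $A(s,\xi):=B^n(0,s,\xi)$. This field satisfies \eqref{A2}. For $s\in[\epsilon,k]$ and $n$ large, depending on $\epsilon$, it also satisfies
\begin{equation}\label{Astr}
A\cdot\xi\geqslant\gamma^{-1}\E^\ell,\qquad|A_i|+|s\,\partial_sA_i|\leqslant\gamma s^{\frac{\ell_i-q_i}{p_i}}(\E^\ell)^{\frac1{p_i'}},\qquad\E^\ell:=\sum_{i=1}^Ns^{\ell_i-q_i}|\xi_i|^{p_i},
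\end{equation}
with $\gamma$ independent of $\epsilon$ and $n$. From \eqref{A2} with $\xi'=\mathcal R_i\xi$ we get $A_i\xi_i\geqslant0$, and $A_i=0$ if $\xi_i=0$.

Put $J'=J\setminus\{0,j\}$ and $I=N+1-\#J$, and consider the box
\[\D=(0,L_0)\times\prod_{i=1}^N(-L_i,L_i).\]
Here $L_j=d$, $L_0=r$ if $0\in J\setminus\{j\}$, and $L_i=L$ for $i\notin J$. The number $L$ and the sides $L_i\geqslant2r$, $i\in J'$, will be fixed in Lemma \ref{lemL}, independently of $\epsilon$ and $n$. Let $f$ be the characteristic function of $\{|z_i|<r,\ i\in J\}$. The barrier solves
\begin{equation}\label{bar}
V_t-\dv A(V,DV)=f\,(k-V)\ \text{ in }\D,\qquad V=\epsilon\ \text{ on the parabolic boundary}.
\end{equation}
Constants $C_\epsilon$ may depend on $\epsilon$ and $\D$, but not on $n$. For $\delta\in(0,\epsilon)$ we fix a smooth non-decreasing function $H$ with
\[H=0\text{ on }(-\infty,0],\qquad H=1\text{ on }[\delta,\infty),\qquad sH'(s)\leqslant\delta .\]
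Such a function exists because $\int_0^\delta ds/s=\infty$.

\begin{lemma}\label{lemB}
Problem \eqref{bar} has a weak solution with $\epsilon\leqslant V\leqslant k$ and
\[\sum_{i=1}^N\iint_\D|V_{x_i}|^{p_i}\leqslant C_\epsilon,\qquad\sup_t\int(V-\epsilon)\,dx\leqslant\iint_\D f .\]
It is even in each $x_i$ and non-increasing in each $|x_i|$.
\end{lemma}

\begin{proof}
Replace the first argument of $A$ by a given function $\tilde V$ with values in $[\epsilon,k]$. The resulting problem is monotone, and Galerkin's method gives a unique solution \cite[Chapter 2]{Lio}. Testing with $(V-k)_+$, $(\epsilon-V)_+$, $V-\epsilon$ and $H(V-\epsilon)$, $\delta\to0$, gives the stated bounds. The map $\tilde V\mapsto V$ is continuous in $L^2(\D)$ by monotonicity and dominated convergence, and it is compact by \cite{Si}. Schauder's theorem provides a fixed point.

Let $0\leqslant c<L_i$, and let $V^c$ be the reflection of $V$ in the plane $x_i=c$. In $\D\cap[x_i>c]$ it solves the same equation with a source coefficient $f^c\geqslant f$, and $V^c\geqslant V$ on the parabolic boundary. Test the difference of the equations with $H(V-V^c)$. The source terms have a favourable sign. By \eqref{A2} and \eqref{Astr}, the diffusion terms are bounded below by
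\[-C_\epsilon\iint H'(V-V^c)\,|V-V^c|\sum_{l=1}^N\big(|V_{x_l}|^{p_l}+|V^c_{x_l}|^{p_l}\big)\geqslant-C_\epsilon\delta .\]
Letting $\delta\to0$ gives $V\leqslant V^c$. The same argument applies on the side $x_i<0$, and the last assertion follows.
\end{proof}

\subsection{Comparison}
Let $\mathcal H$ be the set of $h\in\R^{N+1}$ with $|h_i|<2r$ for $i\in J$ and $|h_i|<2L$ for $i\notin J$.

\begin{lemma}\label{lemC}
One can choose $n=n(\epsilon)$ so that the corresponding barriers $V_\epsilon$ satisfy
\[\lim_{\epsilon\to0}\iint_\D\big(V_\epsilon-v(\cdot+h)\big)_+=0\qquad\text{for every }h\in\mathcal H .\]
\end{lemma}

\begin{proof}
Write $\tilde v=v_n(\cdot+h)$, let $B$ be its flux, and let $A=A(V,DV)$. Let $\phi$ be smooth, with $\phi=0$ on $(-\infty,\epsilon]$, $\phi=1$ on $[2\epsilon,\infty)$ and $0\leqslant\phi'\leqslant2/\epsilon$. Define
\[\Theta(s_1,s_2):=\int_{s_2}^\infty\phi(s)H(s_1-s)\,ds .\]
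This function vanishes, with its derivatives, if $s_1\leqslant\max\{\epsilon,s_2\}$. For $s_2\geqslant0$ it is at least $(s_1-s_2)_+-3\epsilon$. Moreover $0\leqslant\Theta_1\leqslant1$ and
\[\Theta_{12}=-\phi(s_2)H'(s_1-s_2),\qquad\Theta_{11}\geqslant-\Theta_{12},\qquad\Theta_{22}\geqslant-\Theta_{12}-\phi'(s_2).\]
Test the equation for $V$ with $\Theta_1(V,\tilde v)$ and the equation for $\tilde v$ with $\Theta_2(V,\tilde v)$. Both test functions vanish on the parabolic boundary. Since $A\cdot DV\geqslant0$ and $B\cdot D\tilde v\geqslant0$, we obtain for almost every $t$
\begin{equation}\label{kato}
\int\Theta(V,\tilde v)(t)\,dx\leqslant-\int_0^t\!\!\int\phi(\tilde v)H'(V-\tilde v)\,(A-B)\cdot D(V-\tilde v)+\iint_\D\phi'(\tilde v)B\cdot D\tilde v+\iint_{\D\cap[\tilde v<k]}f .
\end{equation}

To justify this computation, extend $V$ by $\epsilon$ for $t<0$. Replace $\tilde v$ by $\Phi(\tilde v)$, where $\Phi$ is smooth, non-decreasing, constant near $0$ and $1$, and equal to the identity on $[\epsilon/2,1/2]$. This does not change $\Theta(V,\tilde v)$. Mollify in time both \eqref{bar} and the equation \eqref{chain} for $\Phi(\tilde v)$, apply the classical chain rule, and pass to the limit. The extra $L^1$ term $\Phi''(\tilde v)B\cdot D\tilde v$ disappears, because $\Theta_2$ is bounded and vanishes where $\Phi''(\tilde v)\neq0$.

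In the first integral on the right of \eqref{kato} we have $\epsilon<\tilde v<V\leqslant k$. Split
\[A-B=\big[A(V,DV)-A(\tilde v,DV)\big]+\big[A(\tilde v,DV)-A(\tilde v,D\tilde v)\big]+\big[A(\tilde v,D\tilde v)-B\big].\]
The middle term has a favourable sign. By \eqref{A3}, the energy bounds and $sH'(s)\leqslant\delta$, the other two contribute at most $C_\epsilon(\delta+\eta_n\sup H')$. The second integral is at most $C\epsilon^{\alpha_0}$ by \eqref{sink}, with $C$ independent of $\epsilon$. The third is at most the measure of $[v_n<k]$ in a fixed bounded part of $\mathcal T$, which tends to $0$ as $n\to\infty$.

All these bounds are uniform in $h\in\mathcal H$. Given $\epsilon$, choose first $\delta$ and then $n\geqslant1/\epsilon$ so that the right side of \eqref{kato} is at most $C\epsilon^{\alpha_0}+\epsilon$. Since $v_n\to v$, the lemma follows.
\end{proof}

\subsection{The barrier reaches the target}
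Let $V_0$ be a weak-$*$ limit in $L^\infty(\D)$ of $V_\epsilon$, along a sequence $\epsilon\to0$. Put $\Sigma:=\D\cap[d-r<|z_j|<d]$.

\begin{lemma}\label{lemL}
The sides of $\D$ can be chosen so that $V_0$ does not vanish a.e. in $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that it does. Then $V=V_\epsilon\to0$ in $L^1(\Sigma)$. We write $o(1)$ for terms that vanish as $\epsilon\to0$ with $\D$ fixed.

Let $\zeta\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$. Let $\psi_j$ be a cutoff equal to $1$ for $|z_j|\leqslant d-r$ and to $0$ near $|z_j|=d$. For $2r\leqslant h_i\leqslant L_i$ if $i\in J'$, and $h_i=L_i$ otherwise, put
\[\psi=\psi_j(z_j)\prod_{i\neq j}\zeta(z_i/h_i),\qquad E=\exp(\Lambda|z_j|-\Lambda_0t),\qquad\Lambda>0,\quad\Lambda_0\geqslant0 .\]
Let $g>0$ be smooth on $(0,1]$ with $g'<0$, and let $G(s)=\int_0^sg$. Test \eqref{bar} with $g(V)\psi^PE$, where $P\geqslant p_+$. The initial term has a favourable sign. So has the term with $DE$, because $A_jx_j\leqslant0$ by Lemma \ref{lemB}. Young's inequality gives
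\begin{multline}\label{test}
\iint\Big[f(k-V)g+\gamma^{-1}|g'|\,\E^\ell+G\,\frac{E_t}E\Big]\psi^PE\\
\leqslant\gamma\iint G\,|\psi_t|\psi^{P-1}E+\gamma\sum_{i=1}^N\iint V^{\ell_i-q_i}\frac{g^{p_i}}{|g'|^{q_i}}|\psi_{x_i}|^{p_i}\psi^{P-p_i}E,
\end{multline}
where $g,g',G$ are evaluated at $V$. In what follows $\gamma$ may depend also on $P$ and $\vartheta$.

\smallskip
\noindent\emph{Case \eqref{F1}.} Choose $\vartheta>0$ so small that $\tilde\ell_i:=\min\{\ell_i,\ell_j-\vartheta\}>\vartheta$ for all $i$ and
\[\sigma:=\vartheta+\sum_{i\in J'}\frac{\ell_j-\tilde\ell_i}{p_i}<\ell_j .\]
For a large $R$ take
\[g(s)=s^{-\vartheta},\qquad h_i=L_i=R^{(\ell_j-\tilde\ell_i)/p_i}\ \ (i\in J'),\qquad L=R^{\ell_j},\qquad\Lambda=(\log R)^c,\]
where $1/p_-<c<1$. Take $\Lambda_0=(2\ell_j/r)\log R$ if $0\in J\setminus\{j\}$, and $\Lambda_0=0$ otherwise. Then $|\D|\leqslant\gamma R^{\sigma-\vartheta}L^I$. Set $Y=\iint V^{\ell_j-\vartheta}\psi^PE$.

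If $j=0$, the third term on the left of \eqref{test} is at least $\Lambda Y$. If $j\geqslant1$, it is at least $-\gamma\Lambda_0Y$, because $V\leqslant1$, and $\ell_j\leqslant1$ whenever $\Lambda_0\neq0$. In this case we also use Hardy's inequality
\[\Big(\frac\Lambda{p_j}\Big)^{p_j}\int|\varphi|^{p_j}e^{\Lambda|x_j|}dx_j\leqslant\int|\varphi_{x_j}|^{p_j}e^{\Lambda|x_j|}dx_j .\]
It holds for compactly supported $\varphi$, by an integration by parts against $(e^{\Lambda|x_j|}-1)/\Lambda$ on each half-line. With $\varphi^{p_j}=V^{\ell_j-\vartheta}\psi^P$, it shows that the second term on the left of \eqref{test} is at least $\gamma^{-1}\Lambda^{p_j}Y-o(1)$. For every $j$ we thus arrive at
\[\iint f(k-V)V^{-\vartheta}\psi^PE+\gamma^{-1}\Lambda^{p_j}Y\leqslant\gamma\Lambda_0Y+\gamma\sum_{i\neq j}\iint V^{\ell_i-\vartheta}|\psi_{z_i}|^{p_i}\psi^{P-p_i}E+o(1),\]
where the sum includes $i=0$ if $j\neq0$.

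For $i\in J'$ and $P$ large, Young's inequality and $V\leqslant1$ give
\[V^{\ell_i-\vartheta}L_i^{-p_i}\psi^{P-p_i}\leqslant V^{\tilde\ell_i-\vartheta}R^{\tilde\ell_i-\ell_j}\psi^{P-p_i}\leqslant V^{\ell_j-\vartheta}\psi^P+R^{\vartheta-\ell_j}.\]
For $i\notin J$ we have $|\psi_{z_i}|^{p_i}\leqslant\gamma R^{-\ell_j}$. If $0\in J\setminus\{j\}$, then $e^{-\Lambda_0t}\leqslant R^{-\ell_j}$ wherever $\psi_t\neq0$. Since $\Lambda^{p_j}/(1+\Lambda_0)\to\infty$ as $R\to\infty$, the multiples of $Y$ on the right can be absorbed, leaving at least $Y$ on the left. Finally $f(k-V)V^{-\vartheta}+V^{\ell_j-\vartheta}\geqslant\gamma^{-1}f$. Letting $\epsilon\to0$, we obtain
\[\frac{L^I}{1+\Lambda_0}\leqslant\gamma\iint f\psi^PE\leqslant\gamma e^{\Lambda d}R^{\sigma-\ell_j}L^I .\]
This is false for large $R$, because $\sigma<\ell_j$ and $e^{\Lambda d}(1+\Lambda_0)$ grows more slowly than any power of $R$.

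\smallskip
\noindent\emph{Case \eqref{F2}.} Now $j=0$, and we take $E=e^t$. Let $F=\{i\in J':\ell_i<1\}$. Choose $\vartheta>0$ so that $\ell_i-\vartheta q_i>0$ for all $i$, $\ell_i+\vartheta q_i\leqslant1$ on $F$, and $\ell_i-\vartheta q_i\geqslant1$ on $J'\setminus F$. Put
\[\beta_\nu=c^{\,\nu},\qquad h_{i,\nu}=\beta_\nu^{(\ell_i-1)/p_i}\qquad(i\in F,\ \ \nu=1,\dots,n_0),\]
where $c>0$ is so small that $h_{i,1}\geqslant2r$ and $h_{i,\nu+1}\geqslant2h_{i,\nu}$. By \eqref{F2}, $\prod_{i\in F}h_{i,\nu}=1/\beta_\nu$. Take $L_i=h_{i,n_0}$ for $i\in F$, and $h_i=L_i=R$ for $i\in J'\setminus F$.

With $h_i=h_{i,\nu}$ on $F$, let $S_\nu\subset\D$ be the set where $\psi_{x_i}\neq0$ for some $i\in F$. These sets are disjoint, and $|S_\nu|\leqslant\gamma R^NL^I/\beta_\nu$. By Lemma \ref{lemB}, $\iint_\D V\leqslant\gamma L^I$ for small $\epsilon$. Hence $\iint_{S_\nu}V\leqslant\gamma L^I/n_0$ for some $\nu$. For this $\nu$ and some $\delta\in(0,1)$ take
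\[g(s)=3-s^\vartheta-\frac{s^\vartheta}{s^\vartheta+\beta^\vartheta},\qquad\beta=\delta\beta_\nu .\]
Then $1\leqslant g\leqslant3$ and $(s|g'|)^{-1}\leqslant\gamma\min\{s^{-\vartheta},(s/\beta)^\vartheta+(\beta/s)^\vartheta\}$. Therefore $V^{\ell_i-q_i}|g'|^{-q_i}|\psi_{x_i}|^{p_i}$ is at most $\gamma/L$ for $i\notin J$, and at most $\gamma V/R$ for $i\in J'\setminus F$. For $i\in F$ it vanishes outside $S_\nu$ and is at most
\[\gamma\beta^{\ell_i}(1+V/\beta)\beta_\nu^{1-\ell_i}\leqslant\gamma\big(\delta^{\alpha_0}\beta_\nu+V/\delta\big).\]
The first term on the right of \eqref{test} is $o(1)$. The left side is at least $\iint(f(k-V)+V)\psi^P\geqslant\gamma^{-1}L^I$. Letting $\epsilon\to0$, we find
\[1\leqslant\gamma\Big(\frac1R+R^N\delta^{\alpha_0}+\frac1{\delta n_0}+\frac{|\D|}{L^{I+1}}\Big).\]
As $|\D|/L^I$ does not depend on $L$, this is false if we choose $R$, $\delta$, $n_0$ and $L$ in this order.
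\end{proof}

\begin{proof}[Proof of Theorem \ref{thEP}]
The function $V_0$ is even in each $x_i$ and non-increasing in each $|x_i|$. By Lemma \ref{lemL} it has a Lebesgue point $\bar z\in\D$ with
\[V_0(\bar z)>0,\qquad d-r<\bar z_j<d,\qquad|\bar z_i|<r\ \text{ for }i\in J\setminus\{j\}.\]
By Lemma \ref{lemC}, $v(\cdot+h)\geqslant V_0$ a.e. in $\D$ for every $h\in\mathcal H$. Averaging over small balls about $\bar z$ gives $v(\bar z+h)\geqslant V_0(\bar z)$ for almost every $h\in\mathcal H$. The open set $\bar z+\mathcal H$ contains $d\ee_j$, so $v_*(d\ee_j)>0$.
\end{proof}

\section{Local H\"older continuity}

\noindent In this section the exponents satisfy the hypotheses of Theorem \ref{th1}.

\subsection{Ordering the directions}

\begin{lemma}\label{lemO}
Every non-empty $J\subset\{0,\dots,N\}$ contains an index that is both $\lambda$-free and $q$-free in $J$.
\end{lemma}

\begin{proof}
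Let $E^-$ and $E^+$ be the sets of indices satisfying \eqref{F1} for $\lambda$ and for $q$, respectively. They are not empty, since an index with smallest $\ell_j$ satisfies \eqref{F1}. We may assume that they are disjoint. Put $\alpha=\min_{J\setminus E^-}\lambda_i$ and $\beta=\min_{J\setminus E^+}q_i$. As \eqref{F1} is monotone in $\ell_j$,
\[E^-=\{i\in J:\lambda_i<\alpha\},\qquad E^+=\{i\in J:q_i<\beta\}.\]
In particular $q_i\geqslant\beta$ on $E^-$ and $\lambda_i\geqslant\alpha$ on $E^+$. Hence
\[s^-:=\sum_{i\in E^-\setminus\{0\}}\frac1{p_i}\Big(1-\frac{\lambda_i}\alpha\Big)\leqslant S^-(\alpha,\beta),\qquad s^+:=\sum_{i\in E^+\setminus\{0\}}\frac1{p_i}\Big(1-\frac{q_i}\beta\Big)\leqslant S^+(\alpha,\beta).\]
The failure of \eqref{F1} at the values $\alpha$ and $\beta$ means that, for each sign, either $s^\pm\geqslant1$ or $0\in E^\pm$.

Since $\varkappa<1$, one of $s^\pm$ is less than $1$. Suppose that $s^+<1$. Then $0\in E^+$ and $0\notin E^-$, so $\alpha\leqslant1<\beta$ and $s^-\geqslant1$. On $E^-$ we have $p_i>2$, whence
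\[1\leqslant s^-\leqslant\sum_{i\in E^-}\frac{1-\lambda_i}{p_i}\leqslant\tau^-\leqslant1 .\]
Thus $\alpha=1$ and $\tau^-=1$. The exponents are not exceptional, so \eqref{F2} holds for $\lambda$, and the index $0$ is free for both vectors. The case $s^-<1$ is symmetric, with $\tau^+$ in place of $\tau^-$.
\end{proof}

\noindent We can therefore list the directions as $j_0,\dots,j_N$ so that each $j_k$ is both $\lambda$-free and $q$-free in $\{j_k,\dots,j_N\}$. Let $G_k$ be the span of $\ee_{j_0},\dots,\ee_{j_{k-1}}$, so that $G_0=\{0\}$ and $G_{N+1}=\R^{N+1}$.

\subsection{Reducing the dimension}

\begin{lemma}\label{lemR}
For every $\theta\in[0,1]$ and $w\in\F_\theta$, the sets $Z^-(w)$ and $Z^+(w)$ are disjoint.
\end{lemma}

\begin{proof}
Let $\OO_k(w)\subset\F_\theta$ be the closure of $\{w(\cdot+g):g\in G_k\}$. Call $w$ \emph{$k$-minimal} if $w\in\OO_k(w')$ for every $w'\in\OO_k(w)$. By compactness and Zorn's lemma, every $\OO_k(w)$ contains a $k$-minimal element. By Lemma \ref{lemF}(2), the property $z+G_k\subset Z^\pm(w)$ passes from $w$ to every element of $\OO_k(w)$. Let $D_k=\R$ if $j_k\neq0$, and $D_k=(-\infty,0]$ if $j_k=0$.

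\smallskip
\noindent\emph{Step 1. If $z\in Z^\pm(w)$ and $y\in z+D_k\ee_{j_k}$, then $y\in Z^\pm(w')$ for some $w'\in\OO_k(w)$.}

By Theorem \ref{thEP} with $J=\{j_k,\dots,j_N\}$, the function $w^{(\pm)}$ has essential infimum zero on every tube around $y+G_k$. So there are $y_n\to y$ and $g_n\in G_k$ with $(w^{(\pm)})_*(y_n+g_n)\to0$. By Lemma \ref{lemF}, a limit $w'$ of $w(\cdot+g_n)$ has the required property.

\smallskip
\noindent\emph{Step 2.} We prove by induction on $k$ that, for either sign,
\begin{equation}\label{Pk}
z\in Z^\pm(w)\quad\Longrightarrow\quad z+G_k\subset Z^\pm(w')\ \text{ for some }w'\in\OO_k(w).\tag{$P_k$}
\end{equation}
This is trivial for $k=0$. Assume it for some $k\leqslant N$. We first claim that
\begin{equation}\label{min}
w\text{ is $k$-minimal and }z\in Z^\pm(w)\quad\Longrightarrow\quad z+G_k+D_k\ee_{j_k}\subset Z^\pm(w).
\end{equation}
Indeed, let $y\in z+D_k\ee_{j_k}$. Step 1 and \eqref{Pk} give $w''\in\OO_k(w)$ with $y+G_k\subset Z^\pm(w'')$. Since $w\in\OO_k(w'')$, also $y+G_k\subset Z^\pm(w)$.

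Now let $w$ be arbitrary and $z\in Z^\pm(w)$. Take $w'$ from \eqref{Pk} and a $k$-minimal $w''\in\OO_k(w')$. Then $z\in Z^\pm(w'')$, and \eqref{min} applies to $w''$. If $j_k\neq0$, this proves $(P_{k+1})$. If $j_k=0$, replace $w''$ by a limit of $w''(\cdot-n\ee_0)$ as $n\to\infty$.

\smallskip
\noindent\emph{Step 3.} Suppose that the lemma is false. After a translation, $G_0\subset Z^-(w)\cap Z^+(w)$ for some $w\in\F_\theta$. If $G_k\subset Z^-(w)\cap Z^+(w)$, the same holds for a $k$-minimal element of $\OO_k(w)$. Apply \eqref{min} to this element with both signs and, if $j_k=0$, translate in time as in Step 2. We obtain an element of $\F_\theta$ for which both extremal sets contain $G_{k+1}$. After $N+1$ steps both sets are equal to $\R^{N+1}$, contradicting Lemma \ref{lemF}(3).
\end{proof}

\subsection{Reducing the oscillation}

\begin{lemma}\label{lemOsc}
There are $R>1$ and $\eta\in(0,1)$, depending only on the data, such that for every $\theta$ each $(\theta,\eta)$-solution $w$ in $Q_R$ satisfies $\essosc_{Q_{1/R}}w\leqslant1-\eta$.
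\end{lemma}

\begin{proof}
Otherwise there are $(\theta_n,1/n)$-solutions $w_n$ in $Q_n$ with oscillation larger than $1-1/n$ in $Q_{1/n}$. Along a subsequence, $\theta_n\to\theta$ and $w_n\to w\in\F_\theta$. Lemma \ref{lemF}(2) gives $0\in Z^-(w)\cap Z^+(w)$, contradicting Lemma \ref{lemR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $y$ range over a compact subset of $\Omega_T$. Put $\mu_0=0$ and $\nu_0=M$, and choose $r_0$ so small that $\mathcal Q_0=\mathcal Q(y,r_0;\mu_0,\nu_0)\subset\Omega_T$ and $\varpi(\operatorname{diam}\mathcal Q_0)\leqslant\eta$.

Suppose that $\mu_n\leqslant u\leqslant\nu_n$ in $\mathcal Q_n=\mathcal Q(y,r_n;\mu_n,\nu_n)\subset\mathcal Q_0$, with $\omega_n=\nu_n-\mu_n=(1-\eta)^nM$. By Lemma \ref{lemOsc}, in $\mathcal Q(y,r_n/R^2;\mu_n,\nu_n)$ the values of $u$ lie in an interval $[\mu_{n+1},\nu_{n+1}]\subset[\mu_n,\nu_n]$ of length $(1-\eta)\omega_n$. We have
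\[(1-\eta)\nu_n\leqslant\nu_n-\eta\omega_n\leqslant\nu_{n+1}\leqslant\nu_n .\]
Hence, if $r_{n+1}=cr_n$ with a small $c$ depending only on the data, then $\mathcal Q_{n+1}\subset\mathcal Q(y,r_n/R^2;\mu_n,\nu_n)$, and the induction continues. The sides of $\mathcal Q_n$ decrease at most geometrically, with a ratio depending only on the data, while $\essosc_{\mathcal Q_n}u\leqslant(1-\eta)^nM$. This is the H\"older estimate.

Finally, let $a$ be independent of $z$, and let $u$ be an entire solution with essential infimum $\mu$ and essential supremum $\nu>\mu$. Lemma \ref{lemOsc} bounds its oscillation in $\mathcal Q(0,r/R^2;\mu,\nu)$ by $(1-\eta)(\nu-\mu)$ for every $r$. Letting $r\to\infty$ gives a contradiction.
\end{proof}

\section{Discontinuous solutions}\label{sec:ex}

\noindent We prove Theorem \ref{th2} by prescribing the level sets of $u$ and then reading off the equation. In this section $c$ and $C$ are positive constants, and $\approx$ denotes a two-sided bound.

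\subsection{A family of monotone fields}
Let $c_1,\dots,c_N$ be smooth on $(0,1]$, with
\begin{equation}\label{ci}
c_i\geqslant0,\qquad c_i(s)+|sc_i'(s)|\leqslant Cs^{m_i-1}.
\end{equation}
For $\delta>0$ and $y\in\R^N$ put
\[W_1(s,y)=\sum_{i=1}^N\frac{c_i(s)}{p_i'}|y_i|^{p_i'},\qquad W_2(s,y)=\delta\sum_{i=1}^N\frac{s^{m_i-1}}{p_i'}|y_i|^{p_i'}.\]

\begin{lemma}\label{lemA}
There is a field $a(s,\xi)$ satisfying \eqref{A1}--\eqref{A3} such that
\[a(s,\kappa y)=\kappa\,D_yW_1(s,y)\qquad\text{whenever}\quad W_2(s,y)\leqslant W_1(s,y)\quad\text{and}\quad\kappa\,y\cdot D_yW_1(s,y)=1 .\]
\end{lemma}

\begin{proof}
The function $\mathsf M(w_1,w_2)=w_1+\frac13w_2(1-w_1/w_2)_+^3$ is convex, $1$-homogeneous, non-decreasing in both variables and of class $C^2$ for $w_1\geqslant0$, $w_2>0$. It equals $w_1$ when $w_2\leqslant w_1$. Hence $W=\mathsf M(W_1,W_2)$ is convex in $y$, even in each $y_i$, and $y\cdot D_yW\approx W\approx W_2$. Its derivatives are
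\[W_{y_i}=\tilde c_i\,|y_i|^{1/q_i}\sgn y_i,\qquad\tilde c_i=\mathsf M_1c_i+\mathsf M_2\,\delta s^{m_i-1}\leqslant Cs^{m_i-1}.\]
For $\xi\neq0$ put $\phi(t)=W(s,t\xi)$. The convexity of $\mathsf M$ gives $t\phi''\geqslant c\phi'$. So there is a unique $\kappa=\kappa(s,\xi)>0$ with $\phi'(1/\kappa)=1$. Define
\[a(s,\xi):=\kappa\,D_yW(s,\xi/\kappa),\qquad a(s,0):=0 .\]
This field has the stated form and the symmetry in \eqref{A2}, and $a\cdot\xi=\kappa$.

The equation for $\kappa$ gives $\sum_i(s^{\lambda_i-q_i}|\xi_i|^{p_i}/\kappa)^{1/q_i}\approx1$. Hence $\kappa\approx\E(s,\xi)$ and
\[|a_i|\leqslant Cs^{m_i-1}|\xi_i|^{1/q_i}\kappa^{1-1/q_i}\leqslant C\E_i(s,\xi),\]
which is \eqref{A1}. The factors $\mathsf M_1,\mathsf M_2$ are Lipschitz functions of $W_1/W_2$. At $y=t\xi$ this ratio has bounded derivatives with respect to $\log s$ and $\log t$. Therefore $|s\,\partial_s\phi'|\leqslant C\phi'$, so that $|s\,\partial_s\kappa|\leqslant C\kappa$, and \eqref{A3} follows.

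It remains to prove monotonicity. Write $\xi=\kappa y$, $\xi'=\kappa'y'$, $\Psi=D_yW(s,y)$ and $\Psi'=D_yW(s,y')$. Since $\kappa\,\Psi\cdot y=\kappa'\,\Psi'\cdot y'=1$,
\[(\kappa\Psi-\kappa'\Psi')\cdot(\xi-\xi')=\kappa+\kappa'-\kappa\kappa'(\Psi\cdot y'+\Psi'\cdot y)=\kappa\kappa'\,(\Psi-\Psi')\cdot(y-y')\geqslant0.\qedhere\]
\end{proof}

\subsection{The level sets}
We choose a set $E\subset\{1,\dots,N\}$, signs $\varepsilon_i=\pm1$ for $i\in E$, a number $\varepsilon_0\in\{0,\pm1\}$, and positive functions $r_i,\chi$ on $(0,1)$. The level set $[u=s]$ will be given by
\[G(z,s):=\varepsilon_0t+\sum_{i\in E}\varepsilon_i\Big|\frac{x_i}{r_i(s)}\Big|^{p_i}=0 .\]
We write
\[\sigma_i=\frac{r_i'}{r_i},\qquad\Pi=\prod_{i\in E}r_i,\qquad c_i=|\sigma_i|\Big(\frac{\chi r_i^{p_i}}{p_i}\Big)^{1/q_i}\ \ (i\in E),\qquad c_i=0\ \ (i\notin E).\]

\noindent\emph{The case $\varkappa\geqslant1$.} Take $\alpha,\beta$ with $S^\pm(\alpha,\beta)\geqslant1$. By continuity there are $\ell^-\leqslant\alpha$ and $\ell^+\leqslant\beta$ with $S^-(\ell^-,\beta)=S^+(\alpha,\ell^+)=1$. Let $E$ be the union of the disjoint sets
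\[E^-=\{i:q_i\geqslant\beta,\ \lambda_i<\ell^-\},\qquad E^+=\{i:\lambda_i\geqslant\alpha,\ q_i<\ell^+\}.\]
Put $\varepsilon_i=\pm1$ on $E^\pm$ and $\varepsilon_0=0$. Note that $\sum_{E^\pm}1/p_i>1$. Let $\varphi$ be smooth, with $\varphi(s)=s$ for $s\leqslant\frac14$, $\varphi'>0$ for $s<\frac34$, and $\varphi=1$ for $s\geqslant\frac34$. Define
\[r_i=\varphi(s)^{\frac{\lambda_i-\ell^-}{p_i}}\ \ (i\in E^-),\qquad r_i=\varphi(1-s)^{\frac{q_i-\ell^+}{p_i}}\ \ (i\in E^+),\qquad\chi=\frac1\Pi=\varphi(s)^{\ell^-}\varphi(1-s)^{\ell^+}.\]
Up to positive constant factors, $c_i=\varphi'(s)\varphi(s)^{m_i-1}\varphi(1-s)^{\ell^+/q_i}$ on $E^-$, and $c_i=\varphi'(1-s)\varphi(s)^{\ell^-/q_i}$ on $E^+$.

\smallskip
\noindent\emph{The cases $\tau^\pm>1$.} If $\tau^+>1$, let
\[E=\{i:p_i<2,\ \lambda_i>1\},\qquad\varsigma=s,\qquad A_i=\frac{1-q_i}{p_i},\qquad B_i=\frac{\lambda_i-1}{p_i}.\]
If $\tau^->1$, let
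\[E=\{i:p_i>2,\ \lambda_i<1\},\qquad\varsigma=1-s,\qquad A_i=\frac{1-\lambda_i}{p_i},\qquad B_i=\frac{q_i-1}{p_i}.\]
In both cases put $\varepsilon_0=\varepsilon_i=d\varsigma/ds$, $A=\sum_EA_i>1$ and $B=\sum_EB_i$. Define
\[g=(B+1)(1-\varsigma)+(A-1)\varsigma,\qquad r_i=\varsigma^{B_i}(1-\varsigma)^{-A_i}g^{A_i/A},\qquad\chi=\frac{s(1-s)}g .\]
Then $\chi\Pi=\varsigma^{B+1}(1-\varsigma)^{1-A}$. Since $g^{-1}dg/d\varsigma\geqslant-1/(1-\varsigma)$, we have
\[\varepsilon_i\sigma_i\geqslant\frac{B_i}\varsigma+\frac{A_i(1-1/A)}{1-\varsigma}.\]
Here $c_i$, $i\in E$, is $s^{m_i-1}$ times a smooth positive function on $[0,1]$.

\smallskip
In all cases \eqref{ci} holds, $\chi(0+)=\chi(1-)=0$, and
\begin{equation}\label{R1}
\varepsilon_i\sigma_i\geqslant0,\qquad(\chi\Pi)'=\varepsilon_0\Pi,\qquad\chi r_i^{p_i}\geqslant c\,s^{\lambda_i}(1-s)^{q_i}.
\end{equation}
In the first case the last inequality uses $q_i\geqslant\ell^+$ on $E^-$ and $\lambda_i\geqslant\ell^-$ on $E^+$. Moreover,
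\begin{equation}\label{R2}
\NN:=-G_s=\sum_{i\in E}p_i|\sigma_i|\Big|\frac{x_i}{r_i}\Big|^{p_i}\geqslant\frac c{s(1-s)}\sum_{i\in E}\Big|\frac{x_i}{r_i}\Big|^{p_i}\qquad\text{on }[G=0].
\end{equation}
In the first case this holds because the sums of $|x_i/r_i|^{p_i}$ over $E^-$ and $E^+$ are equal on $[G=0]$, while $s(1-s)|\sigma_i|\geqslant c$ on $E^-$ for $s\leqslant\frac12$ and on $E^+$ for $s\geqslant\frac12$.

\subsection{Proof of Theorem \ref{th2}}
Define
\[u(z):=\sup\{s\in(0,1):G(z,s)>0\},\qquad\sup\emptyset:=0 .\]
On the open set $U=[0<u<1]$ we have $G(z,u)=0$. There $u$ is of class $C^1$, with $u_t=\varepsilon_0/\NN$ and $Du=D_xG/\NN$. The function $u$ is invariant under the dilations $z_i\mapsto r^{1/p_i}z_i$, and it takes every value of $(0,1)$ in $U$. So its essential oscillation is $1$ in every neighbourhood of the origin.

\smallskip
\noindent\emph{The equation in $U$.} Let $X_i=\sigma_i(u)x_i$ for $i\in E$, and $X_i=0$ otherwise. Put $\kappa=\chi(u)/\NN$. Then $X\cdot Du=1$, and therefore $X\cdot D|x_i/r_i(u)|^{p_i}=0$. It follows that
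\[X\cdot D\NN=\sum_{i\in E}\varepsilon_ip_i\sigma_i'\Big|\frac{x_i}{r_i}\Big|^{p_i}=\NN\sum_{i\in E}\sigma_i'x_iu_{x_i}=\NN\Big(\dv X-\sum_{i\in E}\sigma_i\Big).\]
By \eqref{R1},
\[\dv(\kappa X)=\frac{\chi'+\chi\sum_i\sigma_i}{\NN}=\frac{(\chi\Pi)'}{\Pi\,\NN}=u_t .\]

Now let $y=Du/\kappa=D_xG/\chi$. The definition of $c_i$ says exactly that $D_yW_1(u,y)=X$. Hence $\kappa\,y\cdot D_yW_1=1$ and $W_1\approx\NN/\chi$. By \eqref{R1} and \eqref{R2},
\[\sum_{i\in E}u^{m_i-1}|y_i|^{p_i'}\leqslant\frac C\chi\sum_{i\in E}u^{m_i-1}(\chi r_i^{p_i})^{-1/q_i}\Big|\frac{x_i}{r_i}\Big|^{p_i}\leqslant C\,\frac\NN\chi .\]
Thus $W_2\leqslant W_1$ throughout $U$ once $\delta$ is fixed small enough. Lemma \ref{lemA} gives $a(u,Du)=\kappa X$. So $u_t=\dv a(u,Du)$ in $U$, and $\E(u,Du)\approx a\cdot Du=\kappa$.

\smallskip
\noindent\emph{The energy.} Let $\mathcal B$ be a bounded box and $h\geqslant0$. By the coarea formula,
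\begin{equation}\label{coarea}
\iint_{\mathcal B\cap U}h(u)\,\kappa=\int_0^1h(s)\chi(s)\int_{\mathcal B\cap[G(\cdot,s)=0]}\frac{d\mathcal H^N}{|D_zG|}\,ds\leqslant C\int_0^1h(s)\chi(s)\,ds .
\end{equation}
Indeed, the inner integral is the density at $0$ of the image of Lebesgue measure on $\mathcal B$ under $G(\cdot,s)$. If $\varepsilon_0\neq0$, it is bounded because $G_t=\pm1$. If $\varepsilon_0=0$ and $s\leqslant\frac12$, integrate first in the variables of $E^+$. There $r_i\approx1$, and the measure of $[\sum_{E^+}|x_i/r_i|^{p_i}<\tau]$ is a multiple of $\tau^{\sum_{E^+}1/p_i}$, which is locally Lipschitz in $\tau$. For $s\geqslant\frac12$ use $E^-$ instead. In particular, $u^{m-1}\E(u,Du)$ is integrable on $\mathcal B\cap U$.

\smallskip
\noindent\emph{The equation in $\R^{N+1}$.} Let $\phi_\epsilon\in C_c^\infty((0,1);[0,1])$ equal $1$ on $[\epsilon,1-\epsilon]$, with $\int|\phi_\epsilon'|=2$, and let $\Phi_\epsilon(s)=\int_0^s\phi_\epsilon$. Put $\varrho=|\varepsilon_0t|+\sum_E|x_i|^{p_i}$. Outside $[\varrho=0]$, the function $\Phi_\epsilon(u)$ is of class $C^1$ and satisfies
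\begin{equation}\label{ren}
\Phi_\epsilon(u)_t-\dv\big(\phi_\epsilon(u)\,a\big)=-\phi_\epsilon'(u)\,\kappa .
\end{equation}
By homogeneity, $|\phi_\epsilon(u)a_i|\leqslant C_\epsilon\varrho^{1/p_i-1}$ and $|\Phi_\epsilon(u)_{x_i}|\leqslant C_\epsilon\varrho^{-1/p_i}$. Also $|\mathcal B\cap[\varrho<r]|=o(r)$, since $|\varepsilon_0|+\sum_E1/p_i>1$. A cutoff at $\varrho\approx r$, with $r\to0$, shows that $\Phi_\epsilon(u)$ is weakly differentiable in $x$ and that \eqref{ren} holds in distributions in $\R^{N+1}$.

Let $\epsilon\to0$. By \eqref{coarea} and $\chi(0+)=\chi(1-)=0$, the right side of \eqref{ren} tends to $0$ in $L^1_{loc}$. By the energy bound, $(\Phi_\epsilon(u)^{(\lambda_i+m)/p_i})_{x_i}$ is bounded in $L^{p_i}_{loc}$: here we use $\Phi_\epsilon(s)\leqslant s$ if $\lambda_i+m\geqslant p_i$, and otherwise we apply the same truncation to $u^{(\lambda_i+m)/p_i}$ itself. Hence $u$ has the regularity required in Definition \ref{def} and is a weak solution. \qed

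\subsection{An example for the prototype}
Discontinuity occurs for \eqref{proto} itself, even for stationary solutions in the doubly degenerate range. Let $x\in\R^8$ and $y\in\R^4$, and put
\[u=\frac S{R+S},\qquad R=\Big(\sum_{i=1}^8|x_i|^{4/3}\Big)^3,\qquad S=64|y|^2 .\]
Then
\[u^{-2}|u_{x_i}|^2u_{x_i}=-\frac{64\,SR^2\,x_i}{(R+S)^4},\qquad u^2u_{y_j}=\frac{128\,S^2R\,y_j}{(R+S)^4}.\]
Both fields are of class $C^1$ away from the origin. Since $x\cdot D_xR=4R$ and $y\cdot D_yS=2S$, their divergences are $\mp1024\,R^2S^2(R+S)^{-5}$, and they cancel. The energy density is at most $Cu^2/(R+S)$, and $|[R+S<r]|=Cr^4$, so the origin is removable as above. Thus $u$ is a bounded weak solution to \eqref{proto} that is discontinuous at the origin. Its exponents are $(p_i,m_i)=(4,\frac13)$ in the variables $x$ and $(p_i,m_i)=(2,3)$ in the variables $y$, for which $\varkappa=\frac43$.

\begin{thebibliography}{99}

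\bibitem{AL} H. W. Alt, S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{BB} P. Bousquet, L. Brasco, \emph{Lipschitz regularity for orthotropic functionals with nonstandard growth conditions}, Rev. Mat. Iberoam. 36 (2020), 1989--2032.

\bibitem{BK} S.-S. Byun, H. Kim, \emph{Lipschitz regularity for anisotropic fully nonlinear equations with nonstandard growth}, arXiv:2507.05712.

\bibitem{Ca} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. 147 (1999), 269--361.

\bibitem{CHKL} F. M. Cassanello, E. Henriques, L. Kurki Sch\"atzler, N. Liao, \emph{Critical regularity for doubly nonlinear equations}, arXiv:2612.12355.

\bibitem{CGS} S. Ciani, M. Galeotti, I. I. Skrypnik, \emph{The weak Harnack inequality and the rigidity of the anisotropic Trudinger's equation}, arXiv:2607.26695.

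\bibitem{CHSS} S. Ciani, E. Henriques, M. Savchenko, I. I. Skrypnik, \emph{Qualitative properties of solutions to parabolic anisotropic equations: Part I -- Expansion of positivity}, arXiv:2507.06714.

\bibitem{CHSSY} S. Ciani, E. Henriques, M. Savchenko, I. I. Skrypnik, Y. Yevgenieva, \emph{Regularity for doubly nonlinear equations in the mixed regime}, arXiv:2602.09906.

\bibitem{CMV} S. Ciani, S. Mosconi, V. Vespri, \emph{Parabolic Harnack estimates for anisotropic slow diffusion}, J. Anal. Math. 149 (2023).

\bibitem{DGV} E. DiBenedetto, U. Gianazza, V. Vespri, \emph{Remarks on local boundedness and local H\"older continuity of local weak solutions to anisotropic $p$-Laplacian type equations}, J. Elliptic Parabol. Equ. 2 (2016).

\bibitem{FVV} F. Feo, J. L. V\'azquez, B. Volzone, \emph{Anisotropic fast diffusion equations}, Nonlinear Anal. 233 (2023).

\bibitem{Fu} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

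\bibitem{H} E. Henriques, \emph{Concerning the regularity of the anisotropic porous medium equation}, J. Math. Anal. Appl. 377 (2011).

\bibitem{Li} N. Liao, \emph{Regularity of weak supersolutions to elliptic and parabolic equations: lower semicontinuity and pointwise behavior}, J. Math. Pures Appl. 147 (2021).

\bibitem{Lio} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{LS} V. Liskevich, I. I. Skrypnik, \emph{H\"older continuity of solutions to an anisotropic elliptic equation}, Nonlinear Anal. 71 (2009).

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\end{thebibliography}

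\end{document}
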